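# A short proof of the weak Euler rate for degenerate Lévy-driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikulevičius proved that the Euler scheme for a possibly degenerate SDE, driven by a Lévy process of order $\alpha$, has weak order $\beta/\alpha-1$. Here $\alpha<\beta\le2\alpha$, the data have Hölder regularity $\beta$, and the large jumps have a moment of order $\beta$. His proof solves a degenerate Kolmogorov equation in Hölder spaces, starting from the theory of nondegenerate nonlocal equations. We prove the full theorem without Kolmogorov equations or stochastic flows. The main observation is that an Euler step of length $h$ has operator norm at most $1+Ch$ in a suitable equivalent Hölder norm. The proof uses only elementary calculus, Itô's formula and the standard moment inequalities for stochastic integrals.

## 1. Introduction

### 1.1 The theorem

Fix $T>0$ and $\alpha\in(0,2]$. Let $W$ be an $n$-dimensional Wiener process, and let $\mathcal N$ be a Poisson random measure on $[0,T]\times(\mathbb R^m\setminus\{0\})$ with intensity $dt\,\pi(dv)$. Both are taken relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Write $\tilde{\mathcal N}$ for the compensated measure, put $\chi(v)=\mathbf 1_{\alpha>1}\mathbf 1_{|v|\le1}$, and let
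$$Z_t=\int_0^t\!\!\int(1-\chi(v))\,v\,\mathcal N(dr,dv)+\int_0^t\!\!\int\chi(v)\,v\,\tilde{\mathcal N}(dr,dv).$$
Consider the equation in $\mathbb R^d$
$$X_t=X_0+\int_0^ta(X_r)\,dr+\int_0^tb(X_r)\,dW_r+\int_0^tG(X_{r-})\,dZ_r,$$
where $X_0$ is $\mathcal F_0$-measurable, $a=0$ if $\alpha<1$, and $b=0$ if $\alpha<2$. No nondegeneracy is assumed.

Take a partition $0=\tau_0<\dots<\tau_N=T$ with steps $h_i=\tau_i-\tau_{i-1}\le\delta$. The Euler scheme is defined by $Y_0=X_0$ and
$$Y_{\tau_i}=Y_{\tau_{i-1}}+a(Y_{\tau_{i-1}})h_i+b(Y_{\tau_{i-1}})(W_{\tau_i}-W_{\tau_{i-1}})+G(Y_{\tau_{i-1}})(Z_{\tau_i}-Z_{\tau_{i-1}}).$$

For $s>0$ write $s=j+\eta$, with $j$ an integer and $0<\eta\le1$. Let $\mathcal C^s$ be the space of $j$ times continuously differentiable functions with finite norm
$$|f|_s=\sum_{|\gamma|\le j}|D^\gamma f|_0+\max_{|\gamma|=j}\,\sup_{x\ne y}\frac{|D^\gamma f(x)-D^\gamma f(y)|}{|x-y|^\eta},$$
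where $|\cdot|_0$ is the supremum norm. This is the space $\tilde C^s$ of [7]. For integer $s$, the derivatives of order $s-1$ are only required to be Lipschitz.

**Theorem** (Mikulevičius [7, Theorem 1]). *Let $\alpha<\beta\le\mu\le2\alpha$. Suppose that $a,b\in\mathcal C^\beta$, $G\in\mathcal C^{\beta\vee1}$, and*
$$\int_{|v|\le1}|v|^\alpha\,\pi(dv)+\int_{|v|>1}|v|^\mu\,\pi(dv)<\infty.\tag{1}$$
*Then there is a constant $C$, independent of the partition and of $X_0$, such that for all $g\in\mathcal C^\beta$,*
$$|\mathbb Eg(Y_T)-\mathbb Eg(X_T)|\le C|g|_\beta\,\delta^{\beta/\alpha-1}.$$

### 1.2 Earlier work

Protter and Talay [10] obtained order one for Lévy-driven equations with four bounded derivatives and eight moments. Jacod, Kurtz, Méléard and Protter [4] allowed approximate increments. Tanaka and Kohatsu-Higa [12] gave an operator framework and applied it to smooth coefficients with all moments finite. The low-regularity results in [8], [9] and [5] rely on a nondegenerate noise.

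The only proof of the theorem above that I know of is the original one. It follows Talay's method [11], and its main difficulty is to solve the degenerate backward Kolmogorov equation in $\mathcal C^\beta$ [7, Theorem 4]. That proof has four stages.

1. It adds $-\varepsilon^\alpha(-\Delta)^{\alpha/2}$ to the generator and invokes the Hölder solvability theory for nondegenerate nonlocal equations [8, Corollary 9].
2. It differentiates the regularized equation up to three times, obtaining equations for multilinear forms on an enlarged state space.
3. It estimates these forms uniformly in $\varepsilon$, using a system of four auxiliary SDEs, and passes to the limit by compactness.
4. It applies a generator bound and a one-step estimate, which rest on [8, Proposition 13, Lemma 17 and Corollary 18].

### 1.3 What is new

The contribution of this paper is the proof. Stages 1–3 are replaced by one inequality for the Euler transition operator $Q_h$:
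$$\|Q_hf\|\le(1+Ch)\|f\|.$$
Here $\|f\|$ is the supremum of the *Euclidean* length of the vector formed by the Taylor coefficients of $f$ and its normalized Taylor remainder.

The choice of norm matters. For a small noise increment $v$, the chain rule in the usual Hölder norm gives a factor $1+C|v|$. For Brownian noise this has mean $1+C\sqrt h$, which cannot be iterated. With the Euclidean length, the factor becomes a *smooth* function of $v$ near $0$, so its linear part averages to $O(h)$. One argument covers all $\beta$, integer or not.

Stage 4 is also proved here directly. No result of [7] or [8] is used.

Several ingredients are classical. The telescoping sum is that of Lindeberg and Trotter [13]. Feng, Li and Liu [3] propagate regularity through a discrete scheme, in a setting where the increments are $O(h)$ pathwise and the usual norm suffices. The description of Hölder spaces by polynomial approximation is standard; see Campanato [2]. Summing squares of derivatives of different orders is in the spirit of Bernstein's method. Section 4 follows the outline of [7, Lemmas 1 and 5], with self-contained proofs.

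## 2. Preliminaries

Constants $c,C>0$ depend only on $\alpha,\beta,T$, the dimensions, the norms of the coefficients, and the integrals in (1).

We use the elementary inequalities $|f|_r\le C|f|_s$ for $r\le s$ and $|fg|_s\le C|f|_s|g|_s$, and Taylor's formula
$$\Big|f(x+z)-\sum_{|\gamma|<s}\frac{D^\gamma f(x)}{\gamma!}z^\gamma\Big|\le C|f|_s|z|^s.\tag{2}$$
We also use $|\int f_v\,\nu(dv)|_s\le\int|f_v|_s\,\nu(dv)$. When the right side is finite, derivatives of order less than $s$ pass under the integral by dominated convergence.

Put
$$\xi_t=(\mathbf 1_{\alpha\ge1}\,t,\ \mathbf 1_{\alpha=2}\,W_t,\ Z_t),\qquad\sigma=(a,b,G).$$
Then $\xi$ is an $(\mathcal F_t)$-Lévy process, and
$$dX_t=\sigma(X_{t-})\,d\xi_t,\qquad Y_{\tau_i}=Y_{\tau_{i-1}}+\sigma(Y_{\tau_{i-1}})(\xi_{\tau_i}-\xi_{\tau_{i-1}}).$$
Since $a=b=0$ when $\beta<1$, we have $\sigma\in\mathcal C^{\beta\vee1}$. In particular $\sigma$ is bounded and Lipschitz, so $X$ is well defined. Set
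$$f_v(x)=f(x+\sigma(x)v),\qquad Q_hf(x)=\mathbb Ef_{\xi_h}(x).$$

We recall the standard moment inequality for $M_t=\int_0^t\!\int U\,d\tilde{\mathcal N}$, with $U$ predictable and $p\ge1$:
$$\mathbb E\sup_{t\le T}|M_t|^p\le C_p\,\mathbb E\int_0^T\!\!\int|U|^p\,d\pi\,dr+\mathbf 1_{p>2}\,C_p\,\mathbb E\Big(\int_0^T\!\!\int|U|^2\,d\pi\,dr\Big)^{p/2}.\tag{3}$$
For $p\le2$ it follows from the Burkholder–Davis–Gundy inequality [6, Theorem 1.1] and the subadditivity of $y\mapsto y^{p/2}$. For $p>2$ it is Kunita's inequality [1, Theorem 4.4.23].

**Lemma 1.** *Let $0\le t\le t+h\le T$ and $I=\int_t^{t+h}H_r\,d\xi_r$, where $H$ is a predictable matrix process with $|H|\le1$. Then*
$$\mathbb E|I|^\alpha+\mathbb E|I|^\beta\le Ch.$$
*If $\alpha>1$, then also $|\mathbb E[I\mid\mathcal F_t]|\le Ch$.*

*Proof.* By (1), $\int|v|^p\,d\pi<\infty$ for every $p\in[\alpha,\beta]$. Fix such a $p$.

If $p<1$, then $\alpha<1$ and $\xi$ is the sum of its jumps. Hence
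$$\mathbb E|I|^p\le\mathbb E\sum_{t<r\le t+h}|Z_r-Z_{r-}|^p=h\int|v|^p\,d\pi.$$

If $p\ge1$, then $\int(1-\chi(v))|v|\,d\pi<\infty$, so we may compensate all the jumps. This splits $I$ into three terms:

- a drift term, bounded by $Ch$;
- a Wiener integral, with $p$-th moment at most $Ch^{p/2}$, present only when $p\ge\alpha=2$;
- a compensated Poisson integral, with $p$-th moment at most $C(h+\mathbf 1_{p>2}h^{p/2})$ by (3).

All three $p$-th moments are at most $Ch$. The last two terms are martingale increments, which gives the bound on the conditional mean. ∎

## 3. Stability of the Euler step

Let $k=\lceil\beta\rceil-1$, so that $k<\beta\le k+1$. Let $\mathcal P$ be the space of polynomials on $\mathbb R^d$ of degree at most $k$, with the monomials as an orthonormal basis. Then $\mathcal P\times\mathbb R$ is a finite-dimensional Euclidean space.

Let $f$ be $k$ times continuously differentiable. Define its Taylor polynomial $P_xf\in\mathcal P$ and its normalized remainder $\rho_f$ by
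$$P_xf(z)=\sum_{|\gamma|\le k}\frac{D^\gamma f(x)}{\gamma!}z^\gamma,\qquad f(x+z)=P_xf(z)+\rho_f(x,z)|z|^\beta,$$
with $\rho_f(x,0)=0$. Put
$$Jf(x,z)=\big(P_xf,\ \rho_f(x,z)\big)\in\mathcal P\times\mathbb R,\qquad\|f\|=\sup_{x,z}|Jf(x,z)|.$$
Restricting to $z\neq0$ does not change the supremum.

**Lemma 2.** *For every such $f$, we have $c|f|_\beta\le\|f\|\le C|f|_\beta$.*

*Proof.* The upper bound follows from (2). For the lower bound, first note that $|D^\gamma f|_0\le\gamma!\,\|f\|$ for $|\gamma|\le k$. Next fix $x$ and $z\ne0$, and consider the polynomial
$$q(w)=P_{x+z}f(|z|w)-P_xf(z+|z|w).$$
For $|w|\le1$, both terms are within $2^\beta\|f\||z|^\beta$ of $f(x+z+|z|w)$. All norms on $\mathcal P$ are equivalent, so the coefficients of $q$ are bounded by $C\|f\||z|^\beta$. For $|\gamma|=k$, the coefficient of $w^\gamma$ is $|z|^k\big(D^\gamma f(x+z)-D^\gamma f(x)\big)/\gamma!$. Hence
$$|D^\gamma f(x+z)-D^\gamma f(x)|\le C\|f\||z|^{\beta-k}.\qquad∎$$

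The next lemma is the chain rule for $J$. It is deterministic, and it holds in any dimension for any matrix field $\sigma\in\mathcal C^{\beta\vee1}$.

**Lemma 3.** *Fix $x$ and $z\ne0$. For each $v$ there are points $x',z'$ and a linear map $A(v)$ on $\mathcal P\times\mathbb R$ such that*
$$Jf_v(x,z)=A(v)\,Jf(x',z')\qquad\text{for all }f\in\mathcal C^\beta.\tag{4}$$
*The function $A$ is continuous and has the following properties, with $c,C$ independent of $x$ and $z$:*

1. *$A(0)=\mathrm{Id}$;*
2. *$|A(v)|\le C(1+|v|^\beta)$ for all $v$;*
3. *on $\{|v|\le c\}$, $A$ is smooth, with first and second derivatives bounded by $C$.*

*Proof.* Put
$$\Sigma(w)=\sigma(x+w)-\sigma(x),\qquad\phi_v(w)=w+\Sigma(w)v,\qquad x'=x+\sigma(x)v,\qquad z'=\phi_v(z).$$
Then $|\Sigma|_\beta\le C$ and $|\Sigma(w)|\le C|w|$. Expanding $f$ at $x'$ gives
$$f_v(x+w)=f(x'+\phi_v(w))=(P_{x'}f)(\phi_v(w))+\rho_f(x',\phi_v(w))\,|\phi_v(w)|^\beta.$$
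As $w\to0$, the last term is $O(|w|^\beta)=o(|w|^k)$. So $f_v(x+\cdot)$ and $(P_{x'}f)\circ\phi_v$ have the same Taylor polynomial at $0$. Setting $w=z$, we obtain (4) with
$$A(v)(P,\rho)=J(P\circ\phi_v)(0,z)+\Big|\frac z{|z|}+\frac{\Sigma(z)}{|z|}v\Big|^\beta\,(0,\rho).\tag{5}$$
Since $\phi_0$ is the identity and $JP(0,z)=(P,0)$, property 1 holds. We check properties 2 and 3 for each term of (5).

For the first term, let $P$ be a monomial in $\mathcal P$. Then $P(w+\Sigma(w)v)$ is a polynomial in $v$ of degree at most $k$. Its coefficients are finite sums of functions $\Theta(w)=w^\gamma\Pi(w)$, where $|\gamma|\le k$ and $\Pi$ is a product of at most $k$ entries of $\Sigma$. Since $|\Pi|_\beta\le C$, we have $|P_0\Theta|\le C$. We also have $|\rho_\Theta(0,z)|\le C$. For $|z|\le1$ this is Taylor's formula. For $|z|>1$ it holds because $\Theta(z)$ and $P_0\Theta(z)$ are both bounded by $C|z|^k$. Thus the first term is a polynomial in $v$ of degree at most $k<\beta$, with coefficients bounded uniformly in $x$ and $z$.

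The scalar factor in the second term has the form $|e+Bv|^\beta$, with $|e|=1$ and $|B|\le C$. It is at most $C(1+|v|^\beta)$. Where $|Bv|\le\frac12$, it is smooth with uniformly bounded first and second derivatives. ∎

Lemmas 2 and 3 give, in particular,
$$|f_v|_\beta\le C(1+|v|^\beta)\,|f|_\beta.\tag{6}$$

**Proposition 4.** *For $f\in\mathcal C^\beta$ and $0<h\le T$, we have $Q_hf\in\mathcal C^\beta$ and*
$$\|Q_hf\|\le(1+Ch)\|f\|.$$

*Proof.* By (6) and Lemma 1, $\mathbb E|f_{\xi_h}|_\beta<\infty$. So $Q_hf\in\mathcal C^\beta$ and $JQ_hf=\mathbb E\,Jf_{\xi_h}$.

Fix $x$, $z\ne0$ and a unit vector $\lambda\in\mathcal P\times\mathbb R$. By (4) and the Cauchy–Schwarz inequality,
$$\lambda\cdot JQ_hf(x,z)\le\|f\|\ \mathbb E\psi(\xi_h),\qquad\text{where }\psi(v)=|A(v)^{\mathsf T}\lambda|.$$
By properties 1 and 3, $\psi(0)=1$, and $\psi\ge\frac12$ on a ball around $0$ whose radius does not depend on $x,z,\lambda$. The Euclidean norm is smooth away from the origin, so $\psi$ has uniformly bounded first and second derivatives on this ball. It follows that, for all $v$,
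$$\psi(v)\le1+\mathbf 1_{\alpha>1}\,\nabla\psi(0)\cdot v+C\big(|v|^\alpha+|v|^\beta\big).$$
Inside the ball this is Taylor's formula, with remainder $O(|v|)$ if $\alpha\le1$ and $O(|v|^2)$ if $1<\alpha\le2$. Outside the ball it follows from property 2.

Lemma 1 now gives $\mathbb E\psi(\xi_h)\le1+Ch$. Take the supremum over $\lambda$, $x$ and $z$. ∎

## 4. The error in one step

From now on $s=\beta-\alpha$, so $0<s\le\alpha\le2$. For $f\in\mathcal C^\beta$, the generator with coefficients frozen at $y$ is
$$
\begin{aligned}
L_yf(x)={}&a(y)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(b(y)b(y)^{\mathsf T}D^2f(x)\big)\\
&+\int\big[f(x+G(y)v)-f(x)-\chi(v)\nabla f(x)\cdot G(y)v\big]\,\pi(dv).
\end{aligned}
$$
The term in $a$ is omitted if $\alpha<1$, the term in $b$ if $\alpha<2$, and the term in $\chi$ if $\alpha\le1$. The remaining derivatives exist because $\beta>\alpha$. Put $Lf(x)=L_xf(x)$.

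**Lemma 5.** *We have $|Lf|_s+\sup_y|L_yf|_s\le C|f|_\beta$.*

*Proof.* Write $\Delta_wF=F(\cdot+w)-F$. We first show that, in any dimension,
$$|\Delta_wF|_s\le C|w|^\theta|F|_{s+\theta}\qquad(0<\theta\le1).\tag{7}$$
The supremum norms in $|\Delta_wF|_s$ satisfy this bound because $|D^\gamma F|_\theta\le C|F|_{s+\theta}$ for $|\gamma|<s$. For the Hölder seminorm, replacing $F$ by its derivatives reduces us to $s\le1$. We must then show that
$$|\Delta_z\Delta_wF|_0\le C|F|_{s+\theta}|w|^\theta|z|^s.$$
This claim is symmetric in $(w,\theta)$ and $(z,s)$, so assume $|w|\le|z|$. If $s+\theta\le1$, the left side is at most $2|F|_{s+\theta}|w|^{s+\theta}$. If $s+\theta>1$, it is at most $|w|\,|\Delta_z\nabla F|_0\le C|F|_{s+\theta}|w||z|^{s+\theta-1}$. Either bound implies the claim, and (7) follows.

It suffices to estimate $Lf$, since $L_y$ is the special case of constant coefficients. The differential terms have order at most $\alpha$ and coefficients in $\mathcal C^\beta$, so their $\mathcal C^s$ norms are at most $C|f|_\beta$. For $|v|>1$, the integrand has $\mathcal C^s$ norm at most $C|v|^\beta|f|_\beta$, by (6).

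For $|v|\le1$, choose a smooth compactly supported $\kappa:\mathbb R^m\to\mathbb R^m$ with $\kappa(u)=u$ for $|u|\le1$, and put
$$F(x,u)=f(x+G(x)\kappa(u)).$$
Then $|F|_\beta\le C|f|_\beta$, by (6) applied in $\mathbb R^{d+m}$ to the function $(x,u)\mapsto f(x)$ and the one-column field $(G(x)\kappa(u),0)$. With $w=(0,v)$, the integrand is the value at $(x,0)$ of
$$\Delta_wF\quad\text{if }\alpha\le1,\qquad\qquad\Delta_wF-w\cdot\nabla F=\int_0^1w\cdot\Delta_{tw}\nabla F\,dt\quad\text{if }\alpha>1.$$
Apply (7) to $F$ with $\theta=\alpha$ in the first case, and to $\nabla F$ with $\theta=\alpha-1$ in the second. In both cases the integrand has $\mathcal C^s$ norm at most $C|v|^\alpha|f|_\beta$. Integrating against $\pi$ and using (1) finishes the proof. ∎

**Proposition 6.** *For $f\in\mathcal C^\beta$ and $0\le t<t+h\le T$,*
$$|\mathbb Ef(X_{t+h})-\mathbb EQ_hf(X_t)|\le C|f|_\beta\,h^{\beta/\alpha}.$$

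*Proof.* We treat the exact step and the Euler step together. For $r\in[t,t+h]$, take either
$$U_r=X_r,\quad\varphi=Lf,\qquad\text{or}\qquad U_r=X_t+\sigma(X_t)(\xi_r-\xi_t),\quad\varphi=L_{X_t}f.$$
The two values of $\mathbb Ef(U_{t+h})$ are the two quantities to be compared. In both cases the function $\varphi$ is $\mathcal F_t$-measurable, $\varphi(X_t)=Lf(X_t)$, and $|\varphi|_s\le C|f|_\beta$ by Lemma 5. Moreover,
$$\mathbb Ef(U_{t+h})=\mathbb Ef(X_t)+\int_t^{t+h}\mathbb E\varphi(U_r)\,dr.\tag{8}$$
Indeed, Itô's formula gives (8) for the mollifications $f^\varepsilon$ of $f$. Each $L_y$ commutes with convolution. So Lemma 5 shows that $L_yf^\varepsilon(x)\to L_yf(x)$ uniformly in $(x,y)$, and (8) passes to the limit.

Let $I=U_r-X_t$. Since $s\le\alpha$, Lemma 1 and Jensen's inequality give $\mathbb E|I|^s\le Ch^{s/\alpha}$. Since $s\le2$, formula (2) reads
$$|\varphi(U_r)-\varphi(X_t)-\mathbf 1_{s>1}\nabla\varphi(X_t)\cdot I|\le C|f|_\beta|I|^s.$$
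If $s>1$, then $\alpha>1$, and Lemma 1 gives
$$|\mathbb E[\nabla\varphi(X_t)\cdot I]|\le C|f|_\beta h\le C|f|_\beta h^{s/\alpha}.$$
Hence $|\mathbb E\varphi(U_r)-\mathbb ELf(X_t)|\le C|f|_\beta h^{s/\alpha}$ for every $s\in(0,\alpha]$. By (8), both choices of $U$ satisfy
$$\big|\mathbb Ef(U_{t+h})-\mathbb Ef(X_t)-h\,\mathbb ELf(X_t)\big|\le C|f|_\beta h^{1+s/\alpha}=C|f|_\beta h^{\beta/\alpha}.$$
The triangle inequality finishes the proof. ∎

## 5. Proof of the theorem

Put $u_N=g$ and $u_{i-1}=Q_{h_i}u_i$ for $i=N,\dots,1$. By Proposition 4 and Lemma 2,
$$|u_i|_\beta\le C\|g\|\prod_{j>i}(1+Ch_j)\le Ce^{CT}|g|_\beta.\tag{9}$$
Since $\xi_{\tau_i}-\xi_{\tau_{i-1}}$ is independent of $\mathcal F_{\tau_{i-1}}$, we have $\mathbb Eu_i(Y_{\tau_i})=\mathbb Eu_{i-1}(Y_{\tau_{i-1}})$. Therefore $\mathbb Eg(Y_T)=\mathbb Eu_0(X_0)$, and
$$\mathbb Eg(X_T)-\mathbb Eg(Y_T)=\sum_{i=1}^N\Big(\mathbb Eu_i(X_{\tau_i})-\mathbb EQ_{h_i}u_i(X_{\tau_{i-1}})\Big).$$
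By Proposition 6 and (9),
$$|\mathbb Eg(X_T)-\mathbb Eg(Y_T)|\le C|g|_\beta\sum_{i=1}^Nh_i^{\beta/\alpha}\le CT|g|_\beta\,\delta^{\beta/\alpha-1}.\qquad∎$$

**Remark.** The regularity estimate on which the original proof rests is now a consequence. Let $S_tg(x)=\mathbb Eg(X_t)$ for $X_0=x$. Applying the argument above on $[0,t]$ shows that $u_0\to S_tg$ uniformly as $\delta\to0$. By the Arzelà–Ascoli theorem, (9) passes to the limit, so
$$\sup_{t\le T}|S_tg|_\beta\le C|g|_\beta.$$
This is the estimate of [7, Theorem 4] for the homogeneous Kolmogorov equation.
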